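\documentclass[reqno,11pt]{amsart}

\title{Untwisting torus knots and curves on Heegaard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{{\mathbb Z}}
\def\CP{{\mathbb{CP}}^2}
\def\CPbar{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\begin{abstract}
For almost all torus knots $T(p,q)$, we determine the untwisting number up to an error of order $\log^3(pq)$: it is half the signature. Moreover, the untwisting number of torus knots is asymptotic to half their genus. Behind this is a theorem on arbitrary knots. For a curve described by $N$ Dehn twists on a Heegaard surface of fixed genus, the untwisting number and half the absolute signature differ by $O(N^3)$, although both can be exponential in~$N$. As an application, we construct smooth spheres in connected sums of complex projective planes that nearly attain Rokhlin's bound.
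\end{abstract}

\maketitle

\section{Introduction}

A \emph{twist} on a knot $K\subset S^3$ is a $\pm1$-surgery along an unknotted circle that has linking number zero with $K$. It adds a full twist to the strands passing through the circle. We write $d(K,K')$ for the least number of twists leading from $K$ to $K'$. The distance to the trivial knot is Ince's \emph{untwisting number} $t(K)$~\cite{In}. By a theorem of McCoy~\cite{MC}, it satisfies
$$|\sigma(K)|/2\leq \widehat\sigma(K)/2\leq g_t(K)\leq t(K).$$
Here $g_t$ is the topological 4-genus, $\sigma$ is the signature, taken to be positive on positive torus knots, and $\widehat\sigma$ is the largest absolute value of the Levine-Tristram signature away from the roots of the Alexander polynomial.

Baader, Banfield and Lewark~\cite{BBL} proved $t=\widehat\sigma/2$ for torus knots with three strands, and suggested that this equality might hold for all torus knots. We prove it up to a small error. Let $S(q/p)$ be the sum of the partial quotients in the continued fraction of $q/p$, and let $g$ denote the Seifert genus.

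\begin{theorem}\label{torus}
There is a constant $C$ such that for all coprime $2\leq p<q$,
$$\frac{pq}{4}-E\leq\frac{\widehat\sigma(T(p,q))}{2}\leq t(T(p,q))\leq\frac{pq}{4}+E,$$
where $E=C\,(S(q/p)+\log^3q)$. In particular,
$$\lim_{p,q\to\infty}\frac{t(T(p,q))}{g(T(p,q))}=\frac12.$$
For a proportion of the $p<q$ coprime to $q$ that tends to one as $q\to\infty$, we have
$$t(T(p,q))-\frac{\widehat\sigma(T(p,q))}{2}\leq 2C\log^3q.$$
\end{theorem}

The unknotting number of a torus knot equals its genus~\cite{KM}. So twists untie large torus knots twice as fast as crossing changes, and no faster. The previous twisting constructions reached the ratios $2/3$~\cite{MC} and $14/27$~\cite{BBL}. They were designed to bound $g_t$, as was the earlier work~\cite{BFLL}. In contrast to bounds on $g_t$, the upper bound in Theorem~\ref{torus} is a smooth, three-dimensional statement, and it does not use Freedman's theory.

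The phenomenon is not special to torus knots. Let $\Sigma_h\subset S^3$ be the standard Heegaard surface of genus $h$. Every knot is a non-separating simple closed curve on some $\Sigma_h$; it is enough that $h$ exceeds its tunnel number. From now on, a \emph{curve} is such a curve, with an orientation. We fix a finite set of Dehn twists generating the mapping class group $\Mod(\Sigma_h)$, and a curve $a_1$ bounding a disc on one side. The \emph{length} of a curve $\gamma$ is the least word length of a mapping class sending $a_1$ to $\gamma$. Its \emph{slope} $s(\gamma)$ is the linking number of $\gamma$ with a parallel copy on $\Sigma_h$.

\begin{theorem}\label{general}
For every $h$ there is a constant $C_h$ with the following property. If $\gamma,\gamma'\subset\Sigma_h$ are curves of length at most $N$, where $N\geq1$, then $|\sigma(\gamma)-s(\gamma)/2|\leq C_hN^3$ and
$$\frac{|\sigma(\gamma)-\sigma(\gamma')|}{2}\leq d(\gamma,\gamma')\leq\frac{|\sigma(\gamma)-\sigma(\gamma')|}{2}+C_hN^3.$$
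In particular,
$$\frac{|\sigma(\gamma)|}{2}\leq t(\gamma)\leq\frac{|\sigma(\gamma)|}{2}+C_hN^3.$$
\end{theorem}

The main term can be exponential in $N$. For example, the torus knot on two consecutive Fibonacci numbers $F_N,F_{N+1}$ has length $O(N)$ and slope $F_NF_{N+1}$. The estimate for the signature is a by-product; a similar relation between signature and cusp geometry was found by Davies, Juh\'asz, Lackenby and Toma\v{s}ev~\cite{DJLT}.

Since twists are smooth operations, they produce smooth surfaces in 4-manifolds. Let $X_{a,b}$ be the connected sum of $a$ copies of $\CP$ and $b$ copies of $\CPbar$, and let $\xi$ be the class of a line in the first summand. Suppose that $m$ is even or a prime power. By the inequalities of Rokhlin~\cite{Ro} and Hsiang and Szczarba~\cite{HS}, the class $m\xi$ can be represented by an embedded sphere only if $a\geq\lfloor m^2/4\rfloor$. Lee and Wilczy\'nski~\cite{LW} showed that this bound is sharp for locally flat spheres. It is nearly sharp for smooth ones.

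\begin{theorem}\label{spheres}
There is a constant $C$ such that for all $m\geq2$, the class $m\xi$ is represented by a smoothly embedded sphere in $X_{a,b}$ whenever
$$a\geq m^2/4+C\log^3m\quad\text{and}\quad b\geq C\log^3m.$$
\end{theorem}

The proofs rest on two observations. The first, proved in Section~\ref{sec:bp}, is that a bounding pair map of genus one moves any curve on $\Sigma_h$ by at most five twists. In Section~\ref{sec:calculus}, we combine this with the geometry of $\Sp(2h,\Z)$ to show that the slope determines a curve of length $N$ up to $O(N^2)$ twists. The second observation is that cabling with three strands wastes almost no twists, thanks to the theorem of Baader, Banfield and Lewark. Iterated cabling was used before, with two strands, by McCoy~\cite{MC} and by Feller, Miller and Pinz\'on-Caicedo~\cite{FMP}. Sections~\ref{sec:cables}, \ref{sec:torus} and~\ref{sec:spheres} contain the proofs of Theorems~\ref{general}, \ref{torus} and~\ref{spheres}, in this order.

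\section{Twists and bounding pairs}\label{sec:bp}

We will use two standard properties of twists. A right-handed twist changes the signature by $0$ or $-2$, and a left-handed one by $0$ or $2$. Hence
\begin{equation}\label{eq:sig}
|\sigma(K)-\sigma(K')|\leq2\,d(K,K').
\end{equation}
Next, let $K_{p,q}$ be the $(p,q)$-cable of $K$, with $p$ strands. A twist on $K$ preserves the Seifert framing, and its circle also has linking number zero with $K_{p,q}$. A twist can also be performed in one summand of a connected sum. Hence
\begin{equation}\label{eq:cable}
d(K_{p,q},K'_{p,q})\leq d(K,K'),\qquad d(K\#J,K'\#J)\leq d(K,K').
\end{equation}

We write $\tau_c$ for the Dehn twist along $c$, and $M_L$ for the result of surgery along a framed link $L$ in a 3-manifold $M$. All diffeomorphisms preserve the orientation. By a \emph{bounding pair map} we always mean a mapping class $\tau_c\tau_{c'}^{-1}$, where $c$ and $c'$ are disjoint curves that together bound a torus with two holes. The set of these maps is closed under inversion and conjugation.

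\begin{proposition}\label{five}
For every bounding pair map $\beta$ and every curve $\gamma\subset\Sigma_h$,
$$d(\gamma,\beta(\gamma))\leq5.$$
\end{proposition}

The map $\beta$ is realised by surgery along $c$ and $c'$, but these curves may link $\gamma$ many times. The next lemma lets us choose their homology class freely. It exploits the classical relation between bounding pair maps, Matveev's Borromean surgery~\cite{Ma} and the 3-torus.

\begin{lemma}\label{symmetry}
Let $F$ be a torus with two holes, let $c,c'\subset F$ be parallel to its two boundary circles, and put $\beta=\tau_c\tau_{c'}^{-1}$ and $H=F\times[0,1]$. For every primitive class $v\in H_1(F)$, there is a framed two-component link $L$ in the interior of $H$ such that
\begin{enumerate}
\item both components of $L$ represent $\pm v$,
\item there is a diffeomorphism $H_L\to H$ that equals $\beta^{-1}$ on $F\times\{1\}$ and the identity on the rest of the boundary.
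\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0=(c\cup c')\times\{1/2\}$, with framings $1$ and $-1$ relative to the surface. For the right choice of signs, $L_0$ satisfies~(2), by the usual surgery description of Dehn twists. Its components represent $\pm[c]$, a primitive class.

The closed manifold $Y=H_{L_0}\cup_\partial(-H)$ is the open book with page $F$ and monodromy $\beta^{\pm1}$. As $\beta$ consists of boundary twists, $Y$ is a Dehn filling of $F\times S^1$. Up to a common change of sign, the filling slopes are $z+c$ and $z-c'$, where $z$ is the circle factor and $c,c'$ are oriented as the boundary of $F$. So $Y$ is a circle bundle over the torus with Euler number $1-1=0$. In other words, $Y$ is the 3-torus, split into two handlebodies of genus three. The surjection $H_1(H)\to H_1(Y)=\Z^3$ is an isomorphism.

All Heegaard surfaces of genus three in the 3-torus are isotopic~\cite{FH,BO}. One of them is given by $\cos x+\cos y+\cos z=0$, and a translation exchanges its sides. Therefore every element of $\SL(3,\Z)$ is induced by a diffeomorphism of $Y$ that preserves both handlebodies. Choose one that sends $[c]$ to $v$. Let $\Phi_1$ and $\Phi_2$ be its restrictions to $H$ and $H_{L_0}$, and put $L=\Phi_1(L_0)$. This link satisfies~(1). The map $\Phi_1$ induces a diffeomorphism $H_{L_0}\to H_L$, which agrees with $\Phi_2$ on the boundary. Precomposing it with $\Phi_2^{-1}$, we obtain a diffeomorphism $H_{L_0}\to H_L$ that is the identity on the boundary. So $L$ inherits~(2) from $L_0$.
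\end{proof}

The last step of the following proof converts Hopf links with a 0-framed component into twists. Related uses of cancelling pairs of surgery curves appear in the work of Ohyama~\cite{Oh}, Livingston~\cite{Liv}, and Allen, Ince, Kim, Ruppik and Turner~\cite{AIKRT}.

\begin{proof}[Proof of Proposition~\ref{five}]
Write $\Sigma=\Sigma_h$ and fix a neighbourhood $\Sigma\times[-1,1]\subset S^3$, with $\gamma\subset\Sigma\times\{0\}$. Let $F\subset\Sigma$ be a slight enlargement of the two-holed torus defining $\beta$. Pushing a cycle up or down and taking its linking number with $\gamma$ defines two homomorphisms $H_1(F)\to\Z$. Since $H_1(F)$ has rank three, some primitive class $v$ lies in both kernels.

Put $Z=\Sigma\times[0,1]$. Lemma~\ref{symmetry} provides a link $L\subset Z$ with components in the classes $\pm v$, and a diffeomorphism $\Psi\colon Z_L\to Z$ that is the identity at the bottom and $\beta^{-1}$ at the top. Let $D\subset Z_L$ be the dual link, formed by the 0-framed meridians of $L$. Surgery along $D$ turns $Z_L$ back into $Z$, relative to the boundary. We define
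$$L^*\subset\Sigma\times[-1,0]$$
as the translate of the framed link $\Psi(D)$. We make three claims about the four-component link $L\cup L^*$.

\emph{All its components have linking number zero with $\gamma$.} This is clear for $L$. Let $W$ be the trace of the surgery from $Z$ to $Z_L$. The kernel of $H_1(\Sigma\times\{0\})\to H_1(W)$ is generated by the components of $L$. Turning $W$ upside down, we see that it is also generated by the components of $\Psi(D)$. So the components of $L^*$ represent multiples of $v$ in $H_1(\Sigma)$, and the claim follows from the choice of $v$.

\emph{Surgery along it turns $(S^3,\gamma)$ into $(S^3,\beta(\gamma))$.} The map $(\beta\times\mathrm{id})\circ\Psi$ identifies the upper half $Z_L$ with $\Sigma\times[0,1]$. It equals $\beta$ at level $0$ and the identity at level $1$. The lower half is a translate of $Z_{\Psi(D)}$, which $\Psi^{-1}$ identifies with $(Z_L)_D=Z$. After translating back, this identification equals the identity at level $-1$ and $\beta$ at level $0$. The two maps fit together and extend by the identity to a diffeomorphism $S^3_{L\cup L^*}\to S^3$. It sends $\gamma$ to $\beta(\gamma)$.

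\emph{After adding a small split unknot with framing $1$, it can be turned into a $\pm1$-framed unlink by handle slides and isotopies in $S^3$.} In this claim we disregard $\gamma$. The map $\Psi$, extended by the identity, identifies $(\Sigma\times[-1,0])\cup Z_L$ with $\Sigma\times[-1,1]$. Therefore $L^*$ and $D$ are isotopic as framed links in $S^3_L$. Such an isotopy consists of isotopies in the complement of $L$ and handle slides over $L$. So we may replace $L^*$ by the 0-framed meridians of $L$. By sliding over these, we can change any crossing of $L$ and change its framings by even numbers. This leads to two split Hopf links, each framed by $(0,0)$ or $(1,0)$. In the presence of an unknot with framing $1$, handle slides turn each of them into two split unknots with framings $1$ and $-1$; see~\cite[Section~5.1]{GS}. This proves the third claim.

We now perform these moves in the presence of $\gamma$. Isotopies of the link are extended to ambient isotopies, which carry $\gamma$ along. The bands of the handle slides are chosen disjoint from $\gamma$. This changes neither the knot type of $\gamma$ nor the knot obtained from it by surgery, and all linking numbers with $\gamma$ remain zero. Thus $\beta(\gamma)$ arises from $\gamma$ by $\pm1$-surgery along a five-component unlink whose components have linking number zero with $\gamma$. This is a sequence of five twists.
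\end{proof}

\section{A calculus for curves on Heegaard surfaces}\label{sec:calculus}

In this section, implied constants depend only on the genera and ranks involved. Let $a_1,\ldots,a_h,b_1,\ldots,b_h$ be the standard curves on $\Sigma_h$, where the $a_i$ bound discs on one side and the $b_i$ on the other. We denote the class $\sum(x_ia_i+y_ib_i)$ by $(x;y)$, and choose orientations so that a curve in this class has slope $\sum x_iy_i$. The curve $(p;q)$ on $\Sigma_1$ is the torus knot $T(p,q)$. A word of length $N\geq1$ acts on homology by a matrix of norm $e^{O(N)}$.

We need three theorems from group theory.
\begin{itemize}
\item For $h\geq3$, the kernel of the surjection $\Mod(\Sigma_h)\to\Sp(2h,\Z)$ is generated by bounding pair maps (Johnson~\cite{Jo}).
\item For $h\geq3$, the group $\Sp(2h,\Z)$ has a quadratic Dehn function. That is, in any finite presentation, a trivial word of length $N$ is a product of $O(N^2)$ conjugates of relators and their inverses (Leuzinger and Young~\cite{LY}).
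\item In $\SL(n,\Z)$ for $n\geq3$, and in $\Sp(2n,\Z)$ for $n\geq2$, a matrix $A$ has word length $O(\log(2\|A\|))$ (Lubotzky, Mozes and Raghunathan~\cite{LMR}).
\end{itemize}

For mapping classes $f,f'$ with the same action on homology, let $\rho(f,f')$ be the least number of bounding pair maps with product $f'f^{-1}$. This distance is invariant under left and right multiplication. By Proposition~\ref{five}, every curve $\alpha$ satisfies
\begin{equation}\label{eq:rho}
d(f(\alpha),f'(\alpha))\leq5\rho(f,f').
\end{equation}

\begin{lemma}\label{words}
Let $h\geq3$.
\begin{enumerate}
\item If $f,f'\in\Mod(\Sigma_h)$ have word length at most $N$ and the same action on homology, then $\rho(f,f')=O(N^2)$.
\item In $\SL(n,\Z)$ for $n\geq3$, and in $\Sp(2n,\Z)$ for $n\geq2$, every primitive vector $v$ is the image of the first basis vector under a word of length $O(\log(2|v|))$.
\item Every $A\in\Sp(2h,\Z)$ fixing the class of $a_1$ is induced by a mapping class of word length $O(\log(2\|A\|))$ fixing the curve $a_1$.
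\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), choose a finite presentation of $\Sp(2h,\Z)$ on the images of our generators of $\Mod(\Sigma_h)$. Each relator, read in $\Mod(\Sigma_h)$, is a product of a bounded number of bounding pair maps. Now apply the Dehn function to the word $f'f^{-1}$.

For~(2), note that a pair of integers is sent to $(\gcd,0)$ by a matrix in $\SL(2,\Z)$ of no larger order of magnitude. A bounded number of such steps sends $v$ to the first basis vector. In the symplectic case, we first treat the pairs $(x_i,y_i)$, and then use the matrices $(x;y)\mapsto(Bx;B^{-T}y)$. The product has norm polynomial in $|v|$, and hence logarithmic word length.

For~(3), let $\Lambda$ be the span of the $a_i,b_i$ with $i\geq2$, and let $\langle\,,\rangle$ be the intersection form. For $z\in\Lambda$, define symplectic maps
$$R(u)=u+\langle u,a_1\rangle a_1,\qquad E_z(u)=u+\langle u,a_1\rangle z+\langle u,z\rangle a_1.$$
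The map $R$ commutes with the $E_z$. For $z,w\in\Lambda$ and $B\in\Sp(\Lambda)$, we have
$$BE_zB^{-1}=E_{Bz},\qquad E_zE_w=E_{z+w}R^{\langle w,z\rangle}.$$
Every $A$ fixing $a_1$ can be written as $R^kE_zB$, where $k$, $z$ and $B$ are polynomially bounded in $\|A\|$. Here $B$ is the map induced on $a_1^\perp/a_1$, and $z$ and $k$ are read off from $Ab_1$.

We express the three factors as words of logarithmic length in $R$, $E_{a_2}$ and fixed generators of $\Sp(\Lambda)$. For $B$, this is the theorem of Lubotzky, Mozes and Raghunathan. For $E_z$ with $z$ primitive, it follows from~(2) and the first relation. For $R^k$, it follows from the second relation with $z=a_2$ and $w=a_3\pm kb_2$. Finally, an arbitrary $z=(z_1,z_2,z_3,\ldots)$ is the sum of the primitive vectors $(1,z_2-1,z_3,\ldots)$ and $(z_1-1,1,0,\ldots,0)$, so the second relation handles all $E_z$.

It remains to lift these finitely many generators to mapping classes fixing the curve $a_1$. The group $\Sp(\Lambda)$ is realised on the last $h-1$ handles. Up to inversion, $R$ is induced by $\tau_{a_1}$, and $E_{a_2}$ by $\tau_c\tau_{a_1}^{-1}\tau_{a_2}^{-1}$, where $c$ is a curve in the class $a_1+a_2$ disjoint from $a_1$.
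\end{proof}

\begin{lemma}\label{homologous}
Let $h\geq3$ and $N\geq1$. Homologous curves $\gamma,\gamma'\subset\Sigma_h$ of length at most $N$ satisfy $d(\gamma,\gamma')=O(N^2)$.
\end{lemma}

\begin{proof}
Write $\gamma=f(a_1)$ and $\gamma'=f'(a_1)$, with words of length at most $N$. By Lemma~\ref{words}(3), there is a word $k$ of length $O(N)$ that fixes the curve $a_1$ and acts on homology like $f^{-1}f'$. Then $\rho(fk,f')=O(N^2)$ by Lemma~\ref{words}(1), and we conclude with~\eqref{eq:rho}.
\end{proof}

Next, we describe three operations on curves that increase the length in a controlled way. Fix a small ball $B$ that meets $\Sigma_h$ in a disc and $a_1$ in an arc. We represent the generators of $\Mod(\Sigma_h)$ by diffeomorphisms fixing this disc pointwise. If $f$ is a word of length at most $N$, where $N\geq1$, then $\gamma=f(a_1)$ meets $B$ in the same arc as $a_1$. When trivial handles are added inside $B$, the map $f$ extends by the identity to a mapping class of word length $O(N)$ on the new Heegaard surface. So it sends any fixed curve on that surface to a curve of length $O(N)$.

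\begin{description}
\item[Handle slides] Sliding one handle over another is a diffeomorphism of $S^3$ that preserves $\Sigma_h$ and its sides. These diffeomorphisms induce the maps $(x;y)\mapsto(Ax;A^{-T}y)$ for all elementary matrices $A\in\SL(h,\Z)$; see~\cite{Bi}. They preserve the knot type and the slope of a curve, and each changes its length by a bounded amount.

\item[Connected sums] Let $\gamma\subset\Sigma_h$ and $\gamma'\subset\Sigma_{h'}$ have length at most $N$. Taking the connected sum along the two balls gives the knot $\gamma\#\gamma'$ as a curve on $\Sigma_{h+h'}$, of length $O(N)$ and slope $s(\gamma)+s(\gamma')$. If $\gamma'$ is one of the unknots $(1;e)$ or $(0;1)$ on $\Sigma_1$, the knot type of $\gamma$ is unchanged.

\item[Cables] Add a trivial handle inside $B$ that forms a bridge over the arc. Let $\delta\subset B$ be the curve that runs along the underside of the bridge and returns between its feet, crossing the arc once. Consider a solid torus $V$ that rests on the surface along $\gamma$ and fills the arch under the bridge. A neighbourhood of $\gamma\cup\delta$ in $\Sigma_{h+1}$ is then a punctured torus in $\partial V$, on which $\delta$ is a meridian and $\gamma$ is the longitude with framing $s=s(\gamma)$. We orient $\delta$ as the positive meridian. For coprime $p\geq1$ and $r$, the curve $p\gamma+r\delta$ in this punctured torus is the cable $\gamma_{p,ps+r}$, with slope $p(ps+r)$. It is the image under $f$ of the curve $pa_1+r\delta$. For fixed $p$ and $r$, it has length $O(N)$.
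\end{description}

\begin{proposition}\label{slope}
Let $N\geq1$, and let $\gamma\subset\Sigma_h$ and $\gamma'\subset\Sigma_{h'}$ be curves of length at most $N$ with $|s(\gamma)-s(\gamma')|\leq N$. Then $d(\gamma,\gamma')=O(N^2)$.
\end{proposition}

\begin{proof}
Add the summand $(1;e)$ to $\gamma$, where $e=s(\gamma')-s(\gamma)$. This summand has length $O(N)$. Then add summands $(1;0)$ to both curves, at least one to each, so that they lie on the same surface $\Sigma_n$ with $n\geq3$. They now have the same slope $s$.

Let $(x;y)$ be the class of either curve. The vector $x$ is primitive and has size $e^{O(N)}$. By Lemma~\ref{words}(2), a sequence of $O(N)$ handle slides turns it into $(1,0,\ldots,0)$. This forces $y_1=s$. Now add a summand $(0;1)$, so that $(y_2,\ldots,y_{n+1})$ becomes primitive. Another $O(N)$ slides, among the last $n$ handles, lead to the class
$$(1,0,\ldots,0;\,s,1,0,\ldots,0).$$
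We have represented the two knots by homologous curves of length $O(N)$ on $\Sigma_{n+1}$. Lemma~\ref{homologous} completes the proof.
\end{proof}

\section{Untwisting via cables with three strands}\label{sec:cables}

By Proposition~\ref{slope}, it suffices to untwist one short curve of each slope. Put $\lambda(s)=\log(3+|s|)$. Using Lemma~\ref{words}(2), we choose for every $s\in\Z$ a curve
$$\kappa(s)\subset\Sigma_3$$
in the class $a_1+sb_1$, of length $O(\lambda(s))$. Its slope is $s$. For $\kappa(0)$ we take the unknot $a_1$. All constants in estimates about these curves are absolute.

We will need the following facts on torus knots with three strands, for all $k\in\Z$:
\begin{equation}\label{eq:three}
t(T(3,3k+1))\leq2|k|+1,\qquad\sigma(T(3,3k+1))=4k+O(1).
\end{equation}
The first follows from the equality $t(T(3,n))=\lceil2n/3\rceil$ for $n\geq4$ prime to three~\cite{BBL}, by taking mirror images if $k<0$. The remaining cases $k=0,-1$ are the unknot and a trefoil. The second follows from the periodicity $\sigma(T(3,n+6))=\sigma(T(3,n))+8$ for $n\geq1$~\cite{GLM}.

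\begin{lemma}\label{models}
For all $s,s'\in\Z$:
\begin{enumerate}
\item $t(\kappa(s))\leq|s|/4+O(\lambda(s)^3)$,
\item $\sigma(\kappa(s))=s/2+O(\lambda(s)^3)$,
\item $d(\kappa(s),\kappa(s'))\leq|s-s'|/4+O(\lambda(s)^3+\lambda(s')^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be $s/9$, rounded towards zero. The cable $J=\kappa(k)_{3,3k+1}$ is a curve on $\Sigma_4$ of length $O(\lambda(s))$. Its slope $9k+3$ differs from $s$ by at most $11$. Proposition~\ref{slope} gives
$$d(\kappa(s),J)=O(\lambda(s)^2).$$
By~\eqref{eq:cable}, at most $t(\kappa(k))$ twists turn $J$ into $T(3,3k+1)$. With~\eqref{eq:three}, we obtain
$$t(\kappa(s))\leq t(\kappa(k))+2|k|+O(\lambda(s)^2).$$
We repeat this step with $k$ in place of $s$. After $O(\lambda(s))$ steps, we arrive at the unknot $\kappa(0)$. The main terms add up to at most
$$2|s|\left(\frac19+\frac1{81}+\frac1{729}+\cdots\right)=\frac{|s|}{4}.$$
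This proves~(1).

Since $J$ is a cable with an odd number of strands, its signature equals $\sigma(\kappa(k))+\sigma(T(3,3k+1))$~\cite{Lit}. Together with~\eqref{eq:sig} and~\eqref{eq:three}, this yields
$$\sigma(\kappa(s))=\sigma(\kappa(k))+4k+O(\lambda(s)^2).$$
As $4k=s/2-k/2+O(1)$, the same iteration proves~(2).

For~(3), consider the curve $\kappa(s-s')\#\kappa(s')$ on $\Sigma_6$. It has slope $s$, so its distance to $\kappa(s)$ is $O(\lambda(s)^2+\lambda(s')^2)$, by Proposition~\ref{slope}. Now untwist the first summand using~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $s$ and $s'$ be the slopes of $\gamma$ and $\gamma'$. Then $\lambda(s)$ and $\lambda(s')$ are $O(N)$. By Proposition~\ref{slope}, the distances $d(\gamma,\kappa(s))$ and $d(\gamma',\kappa(s'))$ are $O(N^2)$. Lemma~\ref{models} and~\eqref{eq:sig} give
$$\sigma(\gamma)=s/2+O(N^3),\qquad\sigma(\gamma')=s'/2+O(N^3),$$
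and
$$d(\gamma,\gamma')\leq\frac{|s-s'|}{4}+O(N^3)=\frac{|\sigma(\gamma)-\sigma(\gamma')|}{2}+O(N^3).$$
The lower bound is~\eqref{eq:sig}. The statement on $t(\gamma)$ is the case $\gamma'=a_1$.
\end{proof}

\section{Untwisting torus knots}\label{sec:torus}

The torus knot $T(p,q)$ is a curve of length $O(S(q/p))$ on $\Sigma_1$. A direct application of Theorem~\ref{general} would give an error that is cubic in $S(q/p)$. We make it linear by shortening the high powers of Dehn twists first. It costs nothing extra to do this for cables.

\begin{lemma}\label{euclid}
Let $s\geq0$, let $p\geq2$ and $r\geq1$ be coprime, and put $q=ps+r$. Then
$$d(\kappa(s)_{p,q},\kappa(pq))=O(S(r/p)+\lambda(pq)^2).$$
\end{lemma}

\begin{proof}
We use the description of cables from Section~\ref{sec:calculus}, on the surface $\Sigma_4$. Write $\kappa(s)=f(a_1)$, with $f$ of word length $O(\lambda(s))$. Let $k_0,\ldots,k_n$ be the partial quotients of $r/p$. By the Euclidean algorithm, the curve $pa_1+r\delta$ equals $w(\alpha)$, where $\alpha$ is $a_1$ or $\delta$, and $w$ is a product of powers of $\tau_{a_1}$ and $\tau_\delta$ with exponents $\pm k_i$. The cable $\kappa(s)_{p,q}$ is the curve $fw(\alpha)$, which has slope $pq$.

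Let $\tau$ be one of $\tau_{a_1}^{\pm1},\tau_\delta^{\pm1}$. For $k\geq1$, the power $\tau^k$ acts on homology by a matrix of norm $O(k)$. So there is a word $u_k$ in $\Mod(\Sigma_4)$ of length $O(\log(1+k))$ with the same action. We take $u_1=\tau$, and put $A(k)=\rho(\tau^k,u_k)$. The invariance of $\rho$ and Lemma~\ref{words}(1) give
\begin{align*}
A(j+k)&\leq A(j)+A(k)+\rho(u_ju_k,u_{j+k})\\
&\leq A(j)+A(k)+O(\log^2(j+k)).
\end{align*}
Splitting $k$ repeatedly into nearly equal halves, we find
$$A(k)=O\Bigl(\,\sum_{2^i\leq k}2^i\log^2(2k/2^i)\Bigr)=O(k).$$

Replace each non-trivial power in $w$ by the corresponding word $u_k$, and call the result $w'$. Then $\rho(fw,fw')=O(S(r/p))$. By~\eqref{eq:rho}, the cable has distance $O(S(r/p))$ from the curve $fw'(\alpha)$. The two curves are homologous, so $fw'(\alpha)$ has slope $pq$. The number of partial quotients is $O(\log(pr))$, and the product of the non-zero ones is at most $pr$. Hence $\sum\log(1+k_i)=O(\log(pr))$, and $fw'(\alpha)$ has length $O(\lambda(pq))$. By Proposition~\ref{slope}, its distance to $\kappa(pq)$ is $O(\lambda(pq)^2)$.
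\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Lemma~\ref{euclid} with $s=0$ shows that
$$d(T(p,q),\kappa(pq))=O(S(q/p)+\log^2q).$$
By Lemma~\ref{models} and~\eqref{eq:sig}, there is a constant $C$ such that $t(T(p,q))\leq pq/4+E$ and $\sigma(T(p,q))/2\geq pq/4-E$. The first claim follows, since $\sigma/2\leq\widehat\sigma/2\leq t$.

The first partial quotient of $q/p$ is at most $q/p$, and the others add up to at most $p$. Therefore
$$\frac{E}{pq}\leq C\left(\frac1{p^2}+\frac1q+\frac{\log^3q}{pq}\right),$$
which tends to zero as $p,q\to\infty$. Since $g(T(p,q))=(p-1)(q-1)/2$, the ratio $t/g$ tends to $1/2$.

Finally, Yao and Knuth~\cite{YK} proved that $\sum_{p\leq q}S(q/p)=O(q\log^2q)$. So only $O(q/\log q)$ values of $p$ satisfy $S(q/p)>\log^3q$. The number of $p<q$ coprime to $q$ is at least a constant times $q/\log\log q$, for large $q$. This proves the last claim.
\end{proof}

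The argument extends to all knots of irreducible plane curve singularities. Such a knot $K$ is described by its Newton pairs $(p_1,r_1),\ldots,(p_n,r_n)$, with $p_i\geq2$ and $r_i\geq1$ coprime. Put
$$s_0=0,\qquad q_i=p_is_{i-1}+r_i,\qquad s_i=p_iq_i.$$
Then $K$ is obtained from the unknot by taking the $(p_i,q_i)$-cable for $i=1,\ldots,n$, in this order~\cite{EN}.

\begin{proposition}\label{algebraic}
For every non-trivial algebraic knot $K$, both $t(K)$ and $\sigma(K)/2$ are equal to
$$\frac{s_n}{4}+O\Bigl(\,\sum_{i=1}^nS(r_i/p_i)+\log^3s_n\Bigr),$$
with an absolute implied constant.
\end{proposition}

\begin{proof}
Let $K_i$ be the knot obtained after $i$ cablings. By~\eqref{eq:cable} and Lemma~\ref{euclid},
$$d(K_i,\kappa(s_i))\leq d(K_{i-1},\kappa(s_{i-1}))+O(S(r_i/p_i)+\log^2s_n).$$
Since $s_i>4s_{i-1}$, we have $n=O(\log s_n)$. Now sum over $i$, and apply Lemma~\ref{models} and~\eqref{eq:sig}.
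\end{proof}

\section{Smooth spheres}\label{sec:spheres}

We close by proving Theorem~\ref{spheres}. By Lemma~\ref{words}(2), a sequence of $O(\log m)$ handle slides turns $a_1\subset\Sigma_3$ into a curve $U$ in the class $(m,1,0;0,0,0)$. This curve is unknotted. A Dehn twist along $b_1$, of the appropriate sign, turns $U$ into a curve $K$ in the class $(m,1,0;m,0,0)$. It has length $O(\log m)$ and slope $m^2$. Since $b_1$ bounds a disc on one side of $\Sigma_3$, the Dehn twist acts on $U$ as a full twist along an unknotted circle that has linking number $\pm m$ with $U$. This full twist is right-handed, as it increases the framing by $m^2$.

By Theorem~\ref{general}, both $t(K)$ and $\sigma(K)/2$ equal $m^2/4+O(\log^3m)$. Take a shortest sequence of twists from $K$ to the unknot, with $n_+$ right-handed and $n_-$ left-handed twists. Only the former can decrease the signature, so $n_+\geq\sigma(K)/2$. It follows that
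$$n_+\leq m^2/4+O(\log^3m),\qquad n_-=O(\log^3m).$$

The trace of a full twist along a circle with linking number $k$ is a smooth annulus in a twice punctured $\CP$ or $\CPbar$, representing $k$ times a generator. The orientation of the 4-manifold is determined by the handedness of the twist. We stack the traces of the full twist from $U$ to $K$ and of the $n_++n_-$ twists from $K$ to the unknot. Then we cap off both ends by standard discs in 4-balls. With the appropriate orientation, the result is a smooth sphere in $X_{1+n_+,n_-}$ that represents $m\xi$. Adding further summands away from the sphere proves Theorem~\ref{spheres}.

\medskip

The exact equality $t=\widehat\sigma/2$ for all torus knots is not proved here. For fixed $p$ and large $q$, the error in Theorem~\ref{torus} is of order $q/p$, that is, a bounded number of twists for each full twist in the braid. A first test case is the family $T(5,5k+1)$, for which the signature predicts $6k+O(1)$ twists.

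\end{document}
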